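\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Case}[1]{\medskip\noindent\emph{Case} #1\par\smallskip}

\begin{document}

\title[Generalized hexagons and octagons]{Locally Doubly Transitive\\ Generalized Hexagons and Octagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 51E12; Secondary 05B25, 20B25}
\keywords{Generalized polygon, flag-transitive collineation group, $2$-transitive permutation group}

\begin{abstract}
A natural step towards the classification of the finite flag-transitive generalized polygons is to determine those in which each vertex stabilizer of the incidence graph is doubly transitive on the neighbours. This was done for projective planes by Ostrom and Wagner in 1959, and for generalized quadrangles by Bamberg, Li and Swartz in 2021. We treat the two remaining types. Apart from finitely many possible exceptions, a finite thick generalized hexagon or octagon with a group transitive on the pairs of collinear points and on the pairs of concurrent lines is, up to duality, a split Cayley hexagon, a twisted triality hexagon or a Ree--Tits octagon. We also determine the groups. No primitivity is assumed. The proof depends on the classification of the finite doubly transitive groups.
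\end{abstract}

\maketitle

\section{Introduction}

For an integer $\nu\geq 3$, a \emph{generalized $\nu$-gon} is a geometry of points and lines whose incidence graph $\Gamma$ has diameter $\nu$ and girth $2\nu$. We identify the geometry with $\Gamma$. It has \emph{order} $(s,t)$ if every line carries $s+1$ points and every point lies on $t+1$ lines, and it is then \emph{thick} if $s,t\geq 2$. A \emph{flag} is an edge of $\Gamma$, and $\Aut(\Gamma)$ denotes the group of \emph{collineations}, the automorphisms which map points to points. We call $G\leq\Aut(\Gamma)$ \emph{locally $2$-transitive} (respectively \emph{locally $2$-homogeneous}) if it is transitive on the ordered (respectively unordered) pairs of collinear points, and likewise on the pairs of concurrent lines. Such a group is flag-transitive.

By Feit and Higman~\cite{FH}, finite thick generalized $\nu$-gons exist only for $\nu=3,4,6,8$. Fong and Seitz~\cite{FS} showed that those with the Moufang property are the \emph{classical} ones, which belong to the groups of Lie type of rank~$2$. It is a long-standing problem to reach a similar conclusion from transitivity alone, ideally from flag-transitivity (cf.~\cite{Ka87,Ka91,VM}). For $\nu=3$, local $2$-transitivity forces the plane to be Desarguesian by the theorem of Ostrom and Wagner~\cite{OW}. For $\nu=4$, Bamberg, Li and Swartz~\cite{BLS} proved that it leaves only the classical quadrangles, the quadrangle of order $(3,5)$ and its dual.

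Less is known for hexagons and octagons. Buekenhout and Van Maldeghem~\cite{BVM} showed that they are classical if the group is distance-transitive on the points. Schneider and Van Maldeghem~\cite{SVM} proved that a flag-transitive group which is primitive on points and on lines is almost simple of Lie type, and Bamberg, Glasby, Popiel, Praeger and Schneider~\cite{BGPPS} obtained this from point-primitivity alone. Particular families of point-primitive groups were then examined in~\cite{MP,GPP}. To our knowledge, the locally $2$-transitive hexagons and octagons have not been determined, even for large orders or under a primitivity assumption.

In this paper we determine them for all large orders. We adapt the method by which Huber~\cite{Hu} classified the flag-transitive Steiner $4$-designs. One runs through the finite doubly transitive groups, and eliminates a group either by its order or by finding elements, typically transvections, which force a substructure larger than a combinatorial bound allows. Here the doubly transitive groups are the two local actions, and the substructures are subpolygons.

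\medskip

Our result is as follows.

\begin{mthm}
There is an absolute constant $n_0$ with the following property. Let $\Gamma$ be a finite thick generalized hexagon or octagon of order $(s,t)$ with $\max(s,t)>n_0$. Then $G\leq\Aut(\Gamma)$ is locally $2$-homogeneous if and only if, up to duality, one of the following holds for a prime power $q$:
\begin{enumerate}
\item[(1)] $\Gamma$ is the split Cayley hexagon of order $(q,q)$, and $G\unrhd G_2(q)$,
\smallskip
\item[(2)] $\Gamma$ is the twisted triality hexagon of order $(q^3,q)$, and $G\unrhd{}^3\!D_4(q)$,
\smallskip
\item[(3)] $\Gamma$ is the Ree--Tits octagon of order $(q,q^2)$, $q=2^{2e+1}$, and $G\unrhd{}^2\!F_4(q)$.
\end{enumerate}
In each case $G$ is locally $2$-transitive.
\end{mthm}

Together with~\cite{FH,OW,BLS} this gives:

\begin{mcor}
All but finitely many of the finite thick generalized polygons with a locally $2$-transitive collineation group are classical.
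\end{mcor}

We have not computed $n_0$, and we do not decide whether there are further hexagons or octagons with $s,t\leq n_0$.

\section{Definitions and Preliminary Results}\label{prelim}

Throughout, $\Gamma$ is a finite thick generalized $2m$-gon of order $(s,t)$, where $m\in\{3,4\}$, and
\[n=\max(s,t).\]
The symbols $O$ and $o$ refer to $n\to\infty$ unless stated otherwise, and all implied constants are absolute. Every statement about $\Gamma$ has a dual, which we use freely. The numbers of points and of lines are
\[v=(s+1)\sigma,\qquad b=(t+1)\sigma,\qquad\mbox{where } \sigma=1+st+\dots+(st)^{m-1}.\]
Thus $(st)^{m-1}<\sigma<2(st)^{m-1}$.

Vertices at distance $2m$ are \emph{opposite}, and an \emph{apartment} is a cycle of length $4m$. A path of length at most $2m$ is a geodesic, and non-opposite vertices are joined by a unique geodesic. If $y$ and $z$ are opposite, then each neighbour of $y$ lies on exactly one geodesic from $y$ to $z$. Each point is opposite to $s^mt^{m-1}$ points.

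For $G\leq\Aut(\Gamma)$ and a vertex $y$, let $X_y$ be the group induced by $G_y$ on the set $\Gamma(y)$ of neighbours of $y$, and let $G_y^{[1]}$ be the kernel of this action. We write $\Fix(H)$ for the subgraph on the vertices fixed by $H$. For a group $H$, we denote by $|H|_p$ the $p$-part of its order and by $\Phi(H)$ its Frattini subgroup.

\medskip

If $G$ is locally $2$-homogeneous, then each $X_y$ is $2$-homogeneous and hence primitive. The next lemma follows at once from this and the connectedness of $\Gamma$ (cf.~\cite{GLP}).

\begin{lem}\label{normal}
Let $G$ be locally $2$-homogeneous and $M\unlhd G$.
\begin{enumerate}
\item[(a)] $M_y$ is either trivial or transitive on $\Gamma(y)$.
\item[(b)] If two concurrent lines lie in one $M$-orbit, then $M$ is transitive on the lines.
\item[(c)] If $M_y$ is trivial on $\Gamma(y)$ for every $y$, then $M_y=1$ for every $y$.
\end{enumerate}
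\end{lem}

We need the classification of the finite $2$-homogeneous groups only for large degree (see~\cite{Cam,Ka72,Li}). Let $X$ be $2$-homogeneous of sufficiently large degree $D$, not containing $A_D$, and let $X_0$ be a point stabilizer. Then there is a prime $p$, the \emph{characteristic} of $X$, such that $X$ is of one of the following types.

\medskip
\noindent\textbf{(A) Affine Type:} $X$ has a regular normal elementary Abelian subgroup of order $D=p^a$, and either
\begin{enumerate}
\item[(1)] $X_0\leq\Gamma L(1,p^a)$, or
\item[(2)] $X_0\leq\Gamma L(d,q)$ with $q^d=D$ and $d\geq2$, and $X_0$ has a normal subgroup $S=SL(d,q)$, $Sp(d,q)$, or $G_2(q)$ (with $d=6$, $q$ even).
\end{enumerate}

\smallskip
\noindent\textbf{(B) Almost Simple Type:} either
\begin{enumerate}
\item[(1)] $X=Sp(2d,2)$, $D=2^{d-1}(2^d\pm1)$, $p=2$, and $X_0=O^\pm(2d,2)$ has the normal subgroup $S=\Omega^\pm(2d,2)$, or
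\item[(2)] the socle of $X$ is $PSL(d,q)$, $PSU(3,q)$, $Sz(q)$ or $Re(q)$, where $q$ is a power of $p$, and $D$ is $\frac{q^d-1}{q-1}$, $q^3+1$, $q^2+1$ or $q^3+1$ respectively.
\end{enumerate}

\medskip

We call the groups in (B)(2) \emph{parabolic}. For these, $p\mid D-1$ and the socle is $2$-transitive. The group $O_p(X_0)$ is regular on the other $D-1$ points, except for $PSL(d,q)$ with $d\geq3$, where it consists of the elations with a given centre. For the non-parabolic groups, $p\mid D$ and $|O_p(X)|\leq D$.

In (A)(2) and (B)(1), the group $S$ is quasisimple and $X_0/S$ is soluble. A normal subgroup of $X_0$ which does not contain $S$ centralizes $S$ and is a $p'$-group. By a \emph{root element} of $S$ we mean a transvection of $SL(d,q)$ or $Sp(d,q)$, a long root element of $G_2(q)$, or a product of two distinct commuting transvections of $O^\pm(2d,2)$. It has order $p$, and it fixes $q^{d-1}$, $q^4$ or $(\frac14+o(1))D$ points respectively. This number always lies between $\sqrt D$ and $D/2$.

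\medskip

We turn to the combinatorial tools. Let $A$ be the incidence matrix of $\Gamma$, with rows indexed by the points.

\begin{prop}{\em (\cite{FH}; see \cite[Sect.\,6.5]{BCN}, also for the inequalities of Higman and of Haemers and Roos.)}\label{param}
\begin{enumerate}
\item[(a)] If $m=3$, then $st$ is a square. If $m=4$, then $2st$ is a square.
\item[(b)] $s\leq t^3$ and $t\leq s^3$.
\item[(c)] $AA^{\top}$ has the simple eigenvalue $(s+1)(t+1)$. Its other eigenvalues are $0$ and $s+t\pm\sqrt{st}$ if $m=3$, and $0$, $s+t$ and $s+t\pm\sqrt{2st}$ if $m=4$.
\item[(d)] Put $u=\sqrt{st}$. The eigenvalue $\theta=s+t+u$ (for $m=3$), respectively $\theta=s+t$ (for $m=4$), has multiplicity
\[f=\frac{st(s+1)(t+1)(u^2+u+1)}{2(s+t+u)},\quad\mbox{respectively}\quad f=\frac{st(s+1)(t+1)(s^2t^2+1)}{2(s+t)}.\]
\end{enumerate}
\end{prop}

The next lemma uses Benson's trace argument~\cite{Be}. For results of this kind on hexagons and octagons see~\cite{TTVM,PTVM}.

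\begin{lem}\label{trace}
Let $g\in\Aut(\Gamma)$.
\begin{enumerate}
\item[(a)] If $\gcd(s,t)>1$, then there is a point $y$ such that $y$ and $y^g$ lie on a common line.
\item[(b)] If $n$ is large, then $g$ does not map every point to an opposite point.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $g$ as a permutation matrix on the points. It commutes with $AA^\top$, and its trace on each eigenspace is an algebraic integer.

(a) A prime dividing $s$ and $t$ divides every eigenvalue except $(s+1)(t+1)$. Modulo this prime, the trace of $gAA^\top$ is therefore $1$. This trace counts the flags $(y,L)$ with $y^g$ on $L$.

(b) The collinearity graph is distance-regular. The projection onto the $\theta$-eigenspace has the entry $f\omega_i/v$ at each pair of points at distance $2i$ in $\Gamma$, where $\omega_0=1$ and
\[\omega_{i-1}+st\,\omega_{i+1}=(\theta-s-t)\,\omega_i\qquad(1\leq i<m).\]
Hence $\omega_3=-u^{-3}$ if $m=3$, and $\omega_4=(st)^{-2}$ if $m=4$. Suppose that $g$ maps every point to an opposite one. Then its trace on this eigenspace is $f\omega_m$, which must be an integer.

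For $m=4$ this gives $st\mid s+t+1$, so that $n\leq3$. For $m=3$ it gives $u\mid s+t+1$. Then $s$ and $t$ are coprime, so $s=\alpha^2$, $t=\beta^2$ and $\alpha\beta\mid\alpha^2+\beta^2+1$. If $\alpha>\beta$, then replacing $\alpha$ by $(\beta^2+1)/\alpha\leq\beta$ preserves the quotient. This descent ends at $\alpha=\beta=1$, so the quotient is $3$. Thus $s+t=3u-1$, and the integrality of $f\omega_3$ implies that $4u-1$ divides $(u+3)(u^2+u+1)$. It then divides $13\cdot21$, and $n$ is bounded.
\end{proof}

Arguments like the following one are used in~\cite{BGPPS}.

\begin{lem}\label{commute}
Two subgroups of $\Aut(\Gamma)$ which centralize each other cannot both be transitive on the lines.
\end{lem}

\begin{proof}
Suppose otherwise. Let the lines $L'$ and $L''$ meet a line $L$ in distinct points. Choose $g$ in the first group and $h$ in the second with $L^g=L'$ and $L^h=L''$. The line $L^{gh}=L^{hg}$ is at distance $2$ from both $L'$ and $L''$, so it equals $L$. Thus $(L')^h=L$. With $L''$ and $h$ fixed, this holds for at least two choices of $L'$, which is absurd.
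\end{proof}

The bounds in the next lemma are simple forms of Thas's inequalities for subpolygons (cf.~\cite[Sect.\,1.8]{VM}).

\begin{lem}\label{fix}
Let $H\leq\Aut(\Gamma)$ fix a flag $(x,L)$, and let it fix exactly $s'+1$ points on $L$ and $t'+1$ lines through $x$, where $s',t'\geq2$. Assume that $H$ fixes an apartment vertexwise, or that $H$ is a $p$-group with $p\nmid st$.
\begin{enumerate}
\item[(a)] $\Fix(H)$ is a generalized $2m$-gon of order $(s',t')$. In particular, $H=1$ if $(s',t')=(s,t)$.
\item[(b)] If $\Fix(H)$ has $v'$ points, then $v\geq v'(t-t')s$. If $m=4$, then also $b\geq v'(t-t')st$.
\item[(c)] If $n$ is large, then we cannot have both $s'=s$ and $\sqrt{t/2}\leq t'\leq t/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $H$ is a $p$-group with $p\nmid st$, then a fixed vertex with one fixed neighbour has a second one. So $H$ fixes a vertex opposite $x$ and two geodesics to it, that is, an apartment. Whenever an apartment is fixed, $\Fix(H)$ is a generalized $2m$-gon, possibly not thick \cite[Thm.\,4.4.2]{VM}. In such a polygon, all neighbours of a vertex of valency at least $3$ have the same valency, since any two of them are opposite a common vertex. Starting from $x$ and $L$, we obtain the order $(s',t')$.

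(b) Let $j\leq m-1$, and consider the paths of length $j$ which start at a fixed point and continue with a line that is not fixed. Suppose that two of them had the same last vertex. They would combine to a path of length less than $2m$ between fixed vertices, passing through a vertex that is not fixed. This contradicts the uniqueness of geodesics. Counting last vertices for $j=2$ and $j=3$ gives the assertion.

(c) Suppose otherwise. Then $v'>(s+1)(st')^{m-1}$ and $t-t'\geq t/2$. So (b) yields $s\,t'^{\,2}\leq4t$ if $m=3$, and $s^2t'^{\,3}\leq8t^2$ if $m=4$. As $t'^{\,2}\geq t/2$ and $t\leq s^3$, both $s$ and $t$ are bounded.
\end{proof}

\begin{lem}\label{order}
$|\Aut(\Gamma)|\leq\exp(O(\log^2n))$.
\end{lem}

\begin{proof}
Let $H_0$ be the vertexwise stabilizer of an apartment through a flag $(x,L)$ and of one further neighbour of each of $x$ and $L$. Its index is $n^{O(1)}$. If $H_i\neq1$, then by Lemma~\ref{fix}\,(a) it moves a neighbour of $x$ or $L$. Let $H_{i+1}$ be the stabilizer of this neighbour, so that $|H_i:H_{i+1}|\leq n+1$. The count in Lemma~\ref{fix}\,(b), or its dual, carried out inside $\Fix(H_{i+1})$, shows that this polygon has at least twice as many points, or twice as many lines, as $\Fix(H_i)$. So the chain reaches $1$ after at most $\log_2(vb)=O(\log n)$ steps.
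\end{proof}

We close with some group-theoretic lemmas. They will show that a group as small as in Lemma~\ref{order} inherits the characteristic of its local actions.

Given a prime $p$, an \emph{$e$-pair} $(R,h)$ in a group consists of a $p$-subgroup $R\neq1$ and a $p'$-element $h$ normalizing $R$, such that all eigenvalues of $h$ on $R/\Phi(R)$ have multiplicative order at least $e$. Then $(R,h^j)$ is an $(e/j)$-pair. A homomorphism that is non-trivial on $R$ maps $(R,h)$ to an $e$-pair. If $e>1$, then $R=[R,h]$. Part (c) of the next lemma is an estimate in the manner of Hall and Higman~\cite{HH}.

\begin{lem}\label{pairs}\hfill
\begin{enumerate}
\item[(a)] If a quotient of a finite group $H$ contains an $e$-pair, then so does $H$.
\item[(b)] Each group of type \emph{(A)} or \emph{(B)} of large degree $D$ contains a $D^{1/4}$-pair for its characteristic $p$.
\item[(c)] If $GL(d,F)$ contains an $e$-pair and the field $F$ does not have characteristic $p$, then $d\geq\sqrt e$.
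\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(\overline R,\overline h)$ be the pair in the quotient. By the Frattini argument, some $p'$-element $h$ above $\overline h$ normalizes a $p$-subgroup mapping onto $\overline R$. Let $R$ be a minimal $h$-invariant subgroup of the latter which still maps onto $\overline R$. By Maschke's theorem, $R/\Phi(R)\cong\overline R/\Phi(\overline R)$ as modules for $h$.

(b) In type (A), let $R$ be the translation group. In (A)(1), let $h$ generate $X_0\cap GL(1,p^a)$, a group of order at least $(D-1)/2a$. In (A)(2), let $h\in S$ generate a cyclic torus of order $\frac{q^d-1}{q-1}$, $q^{d/2}+1$ or $q^2+q+1$ respectively.

In (B)(1), the stabilizer of a non-zero vector is $Q\rtimes Sp(2d-2,2)$, with $Q$ elementary Abelian of order $2^{2d-1}$. Take $h\in Sp(2d-2,2)$ irreducible of order $2^{d-1}+1$, and $R=[Q,h]$. For $PSL(d,q)$ with $d\geq3$, take the elations with a given centre, and a Singer element of $SL(d-1,q)$, of order $\frac{q^{d-1}-1}{q-1}$. For the other groups in (B)(2), take the centre of a Sylow $p$-subgroup and a generator of a Cartan subgroup. Here the eigenvalues have order at least $(q-1)/2$.

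(c) We may assume that $F$ is algebraically closed. Let $\chi\neq1$ be an irreducible (ordinary or Brauer) character of $R$ occurring in $F^d$, and let $j$ be the length of its orbit under $h$. Then $d\geq j\chi(1)$. So we may assume that $j<e$, and it suffices to prove $\chi(1)^2\geq e/j$.

Replace $R$ by $R/\ker\chi$. The centre $Z$ of $R$ is now cyclic and centralized by $h^j$, so $Z\neq R$. Let $E/Z$ be the group of elements of order dividing $p$ in the centre of $R/Z$. Taking commutators embeds $E/Z$ in the dual space of $R/\Phi(R)$, compatibly with $h^j$. Hence $h^j$ has an eigenvalue of order at least $e/j$ on $E/Z$, and $|E/Z|>e/j$. Each $y\in E\setminus Z$ is conjugate to $yz$ for some $1\neq z\in Z$, so $\chi(y)=0$. Therefore
\[|Z|\,\chi(1)^2=\sum_{y\in E}|\chi(y)|^2\geq|E|.\qedhere\]
\end{proof}

\begin{lem}\label{char}
Let $W=T^k$ with $T$ simple and $|W|\leq\exp(O(\log^2n))$. Let $n$ be large, and put $e=n^{1/12}$.
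\begin{enumerate}
\item[(a)] If $\Aut(W)$ contains an $e$-pair for $p$, then either $W$ is a $p$-group, or $T$ is of Lie type in characteristic $p$ and $|T|\geq n^{1/13}$.
\item[(b)] If $T$ is non-Abelian, then $\Out(W)$ contains no $e$-pair.
\end{enumerate}
\end{lem}

\begin{proof}
We have $k=O(\log^2n)$. For Abelian $T$, apply Lemma~\ref{pairs}\,(c).

Let $T$ be non-Abelian. By the classification of the finite simple groups, $|\Out(T)|=O(\log|T|)$, and $T$ has a faithful representation of degree $O(\log|T|)$. For groups of Lie type this is the adjoint representation in the defining characteristic. For the other groups it can be taken in characteristic~$0$.

Let $(R,h)$ be an $e$-pair in $\Aut(T)\wr S_k$ or in $\Out(T)\wr S_k$. By Lemma~\ref{pairs}\,(c), the image of $R$ in $S_k\leq GL(k,\mathbb C)$ is trivial. For each factor $T_i$ there is some $j\leq k|\Out(T)|=O(\log^4n)$ such that $h^j$ fixes $T_i$ and has trivial image in $\Out(T_i)$. Since $R=[R,h^j]$, also $R$ has trivial image in $\Out(T_i)$. This proves (b).

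In (a), choose $T_i$ not centralized by $R$. Then $T_i$ contains an $(e/j)$-pair, so $|T|\geq e/j\geq n^{1/13}$. By Lemma~\ref{pairs}\,(c), the representation above must have characteristic $p$.
\end{proof}

\begin{lem}\label{lie}
Let $T$ be a sufficiently large finite simple group of Lie type in characteristic $p$.
\begin{enumerate}
\item[(a)] $|T|<|T|_p^3$. Unless $T$ is a group $PSL(2,p^a)$, even $|T|\leq|T|_p^{8/3}$.
\item[(b)] If $H\leq T$ contains a Sylow $p$-subgroup, then $O^{p'}(P)\leq H\leq P$ for a parabolic subgroup $P$ (possibly $P=T$). The quotient $P/O^{p'}(P)$ is Abelian.
\item[(c)] As $|T|\to\infty$, we have $|T:P|\leq|O_p(P)|^{1+o(1)}$, uniformly for all parabolic subgroups $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is read off from the order formulas, and (b) is Tits's lemma (see \cite[(1.6)]{Se} and \cite[Thm.\,2.6.7]{GLS}).

For (c), let $\rho$ be the rank of the $BN$-pair and $q_0$ the least order of a root subgroup. Let $P$ be obtained by omitting $c$ nodes of the diagram. In any group of Lie type, the index of a maximal parabolic subgroup is at most an absolute constant $\kappa$ times the order of its unipotent radical. This is clear for bounded rank. For the classical groups it follows from the order formulas, since $\prod_{i\geq1}(1\pm2^{-i})$ converges. Omitting the nodes one at a time, we get $|T:P|\leq\kappa^c|O_p(P)|$.

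For an omitted node $\alpha$ and any node $\beta$, there is a positive root whose support is the path from $\alpha$ to $\beta$. Its root subgroup lies in $O_p(P)$, and each path arises at most twice. Hence $|O_p(P)|\geq q_0^{c\rho/2}$. As $|T|\leq q_0^{O(\rho^2)}$, we have $\rho\log q_0\to\infty$, and (c) follows.
\end{proof}

\section{Proof of the Main Theorem}

The groups in (1)--(3) are locally $2$-transitive, because each maximal parabolic subgroup induces a doubly transitive group of rank one on the corresponding neighbourhood.

For the converse, \textbf{let $G\leq\Aut(\Gamma)$ be locally $2$-homogeneous, let $n$ be sufficiently large, and let $(x,L)$ be a flag, with $x$ the point.} By Proposition~\ref{param}\,(b), the local actions $X_x$ and $X_L$ have degree greater than $n^{1/3}$. By Lemma~\ref{order}, neither contains the alternating group of its degree. So both appear in the list of Section~\ref{prelim}, and each contains an $n^{1/12}$-pair for its characteristic.

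\subsection{The Socle of the Group}\hfill

\begin{prop}\label{socle}
The groups $X_x$ and $X_L$ have the same characteristic $p$. The group $G$ has a unique minimal normal subgroup $N\cong T^k$, where $T$ is simple of Lie type in characteristic $p$ and $|T|\geq n^{1/13}$. For every vertex $y$, the group induced by $N_y$ on $\Gamma(y)$ contains the socle of $X_y$. In particular, $N$ is flag-transitive.
\end{prop}

\begin{proof}
Let $N$ be any minimal normal subgroup, and put $C=C_G(N)$. We first show that all vertex stabilizers in $C$ are trivial. If not, then by Lemma~\ref{normal} and duality we may assume that $C_x$ is transitive on $\Gamma(x)$. Then $C$ is transitive on the lines, and so $N$ is semiregular on them. By Lemma~\ref{commute}, $N$ is intransitive on the lines. Hence $N_x$ fixes every line through $x$, and $N_x=1$. Now let $1\neq g\in N$, and let $y$ be any point. The group $C_y$ fixes $y^g\neq y$, but no line through $y$. So $y^g$ is opposite $y$, contrary to Lemma~\ref{trace}\,(b).

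Consequently $G_x$ and $G_L$ embed in $\Aut(N)$. By Lemmas~\ref{order}, \ref{pairs}\,(a) and~\ref{char}\,(a), the two local actions have the same characteristic $p$. Moreover, $N$ is a $p$-group or a power of a group $T$ as asserted. Thus $p$ divides the order of every minimal normal subgroup.

Next we claim that a minimal normal subgroup $M$ with trivial vertex stabilizers is transitive on the lines. Indeed, $p$ divides $v$ and $b$, so $p\nmid st$. Hence neither local action is parabolic, and $p$ divides $s+1$ and $t+1$. If $p$ is odd, then both actions are affine, and $s$ and $t$ are even. If $p=2$, then $s\equiv t\equiv3\pmod4$. Here Proposition~\ref{param}\,(a) shows that $st$ is a square, although $s$ is not. In both cases $\gcd(s,t)>1$. For $1\neq g\in M$, Lemma~\ref{trace}\,(a) provides a line $L'$ containing $y$ and $y^g$ for some point $y$. The distinct lines $L'$ and $(L')^g$ meet in $y^g$, and the claim follows from Lemma~\ref{normal}\,(b).

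Suppose that $C\neq1$, and let $M\leq C$ be a minimal normal subgroup of $G$, possibly equal to $N$. Each of $M$ and $N$ centralizes the other, so both have trivial vertex stabilizers. Then both are transitive on the lines, contrary to Lemma~\ref{commute}. Hence $C=1$, and $N$ is non-Abelian and unique.

Finally, if $N_y$ were trivial on $\Gamma(y)$, then $X_y$ would be a quotient of a subgroup of $G/N\leq\Out(N)$. This is excluded by Lemmas~\ref{pairs}\,(a) and~\ref{char}\,(b).
\end{proof}

We keep the notation $p$, $N$, $T$ and $k$.

\subsection{Two Non-parabolic Local Actions}\hfill

\smallskip

We assume that neither $X_x$ nor $X_L$ is parabolic, and derive a contradiction. Here $s\equiv t\equiv-1\pmod p$, so Lemma~\ref{fix} applies to $p$-subgroups. Put $Y=G_x\cap G_L$. The groups $Y_x$ and $Y_L$ which it induces on $\Gamma(x)$ and $\Gamma(L)$ are point stabilizers in $X_x$ and $X_L$. By Lemma~\ref{fix}\,(a),
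\begin{equation}\label{kernel}
G_x^{[1]}\cap G_L^{[1]}\mbox{ is a $p'$-group.}
\end{equation}

We have $|G:Y|=(s+1)(t+1)\sigma$ and $\sigma\equiv m\pmod p$. If $m=4$, then $st$ is even, so $p$ is odd and $p\nmid\sigma$. If $m=3$, then $\sigma=1+st+(st)^2$ is not divisible by $9$, so its $p$-part is at most $3$. Hence
\begin{equation}\label{ppart}
|N|_p\leq3(s+1)(t+1)|Y|_p.
\end{equation}
Suppose that $|Y|_p\leq n$. Then $|N|\leq n^{O(1)}$ by Lemma~\ref{lie}\,(a). As $|T|\geq n^{1/13}$, the number $k$ is bounded. Since $G\leq\Aut(N)$, we conclude:
\begin{equation}\label{big}
\mbox{if } |Y|_p\leq n,\mbox{ then } |G:N|=n^{o(1)}\mbox{ and } |N|\geq(st)^3\,|Y|\,n^{-o(1)}.
\end{equation}

\Case{$X_x$ and $X_L$ are both of type (A)(1).}

By~\eqref{kernel}, $|Y|_p\leq\log_2^2(n+1)$. So \eqref{ppart} and Lemma~\ref{lie}\,(a) give $|N|\leq(st)^3n^{o(1)}$. On the other hand, $|Y|\geq n/2$ by $2$-homogeneity. This contradicts~\eqref{big}.

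\Case{$X_x$ or $X_L$ is of type (A)(2) or (B)(1).}

By duality we may assume this for $X_x$. Let $S_x\unlhd Y_x$ be the quasisimple group from the list. The group $G_L^{[1]}$ induces a normal subgroup of $Y_x$. If this contains $S_x$, then some $p$-element fixes every point of $L$ and induces a root element on $\Gamma(x)$. It has $s'=s$ and $\sqrt{t+1}\leq t'+1\leq(t+1)/2$, contrary to Lemma~\ref{fix}\,(c). So $G_L^{[1]}$ induces on $\Gamma(x)$ a $p'$-group centralizing $S_x$.

It follows that $S_x/Z(S_x)$ is a composition factor of $Y_L=Y/G_L^{[1]}$. Hence $X_L$ is also of type (A)(2) or (B)(1), with a quasisimple group $S_L$, and the dual of the preceding paragraph applies. The last term $Y^\infty$ of the derived series of $Y$ induces $S_x$ and $S_L$, and thereby defines an isomorphism
\[S_x/Z(S_x)\cong S_L/Z(S_L).\]
For large degree, this simple group determines the degree. Thus $s=t$, and $m=3$ by Proposition~\ref{param}\,(a).

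Choose a $p$-element $\tau\in Y^\infty$ which induces a root element on $\Gamma(x)$. The automorphisms of our simple groups preserve root elements, except for the graph automorphisms of $Sp(4,q)$ with $q$ even. These turn a transvection into an element fixing $q^2$ vectors. Let $(s',t')$ be the order of $\Fix(\tau)$, so that $s'\leq s/2$. The dual of Lemma~\ref{fix}\,(b) gives
\begin{equation}\label{sub}
t'^{\,3}s'^{\,2}\leq8s^3.
\end{equation}
Suppose that $S_x$ is not $SL(2,q)$. Then either $s'+1$ and $t'+1$ are both at least $(s+1)^{2/3}$, or we are in the exceptional situation, with $t'+1=(s+1)^{3/4}$ and $s'+1=(s+1)^{1/2}$. The left side of~\eqref{sub} is then at least a constant multiple of $s^{13/4}$, which is impossible.

There remains $S_x\cong S_L\cong SL(2,q)$ with $s=t=q^2-1$. By~\eqref{kernel} and the first paragraph of this Case, $G_L^{[1]}$ is a $p'$-group. So $|Y|_p\leq|\Gamma L(2,q)|_p\leq q\log_2q$, while $|Y|\geq q^3-q$. Now \eqref{ppart} and~\eqref{big} yield
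\[|N|_p\leq q^{5+o(1)}\qquad\mbox{and}\qquad|N|\geq q^{15-o(1)}.\]
By Lemma~\ref{lie}\,(a), $T$ is a group $PSL(2,p^a)$, so $N$ has Abelian Sylow $p$-subgroups. However, $N_x$ induces a normal subgroup of index $n^{o(1)}$ in $X_x$, which must contain $ASL(2,q)$. This group has non-Abelian Sylow $p$-subgroups, a contradiction.

\subsection{A Parabolic Local Action}\hfill

\smallskip

By duality we may now assume that $X_L$ is parabolic. Then $p\mid s$. By Proposition~\ref{socle}, the group $N_x\cap N_L$ is transitive on the $s$ points of $L$ other than $x$.

We first show that \emph{$N_x$ is a parabolic subgroup of $N$}, that is, a product of parabolic subgroups of the factors $T_1,\dots,T_k$. Since $v\equiv1\pmod p$, the group $N_x$ contains a Sylow $p$-subgroup $U_1\times\dots\times U_k$ of $N$. By Lemma~\ref{lie}\,(b), its projection to $T_i$ lies between $O^{p'}(P_i)$ and $P_i$ for a parabolic subgroup $P_i$. The normal closure of $U_i$ in $N_x$ is then $O^{p'}(P_i)$. So with $P=P_1\times\dots\times P_k$ we have $O^{p'}(P)\leq N_x\leq P$, and $N_x\unlhd P$.

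Suppose that some $g\in P$ moves $x$. Then $N_x$ fixes $x^g$. As $N_x$ is transitive on $\Gamma(x)$, the point $x^g$ is opposite $x$. So $N_x\cap N_L$ fixes the geodesic from $x$ through $L$ to $x^g$, and with it a second point of $L$. This contradiction proves that $N_x=P$.

\Case{$X_x$ is not parabolic.}

Here $p\nmid t$. Put $Q=O_p(P)$ and $Q_0=Q\cap G_x^{[1]}$. Both are normal in $G_x$, and $|Q:Q_0|\leq|O_p(X_x)|\leq t+1$.

We claim that $Q_0$ is semiregular on the points opposite $x$. Let $\tau\in Q_0$ fix such a point. Then $\tau$ fixes all geodesics from $x$ to it. In particular, it fixes an apartment and a second point of $L$. On $\Gamma(L)$ it induces an element of $O_p((X_L)_x)$. If this element is trivial, then $\tau=1$ by Lemma~\ref{fix}\,(a). Otherwise the socle of $X_L$ is $PSL(d,q)$ with $d\geq3$, and $\tau$ induces a non-trivial elation. Then $\Fix(\tau)$ has order $(s',t)$, where
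\[s'=q+\dots+q^{d-2}\qquad\mbox{and}\qquad s=q(s'+1).\]
Thus $\sqrt{s/2}\leq s'\leq s/2$, contrary to the dual of Lemma~\ref{fix}\,(c). The claim follows.

So $|Q_0|$ divides $s^mt^{m-1}$. As $p\nmid t$, we get $|Q|\leq s^m(t+1)$. Applying Lemma~\ref{lie}\,(c) to each factor of $N$, we obtain
\[s^mt^{m-1}<v=|N:P|\leq|Q|^{1+o(1)}\leq s^m(t+1)\,n^{o(1)}.\]
This is impossible, since $m\geq3$ and $t\geq n^{1/3}$.

\Case{$X_x$ is parabolic.}

The socles of both local actions are now $2$-transitive, so $N$ itself is locally $2$-transitive. Proposition~\ref{socle}, applied to $N$ in place of $G$, gives $k=1$ and $N=T$. By the argument above and its dual, $T_x$ and $T_L$ are parabolic subgroups. The number of flags is prime to $p$. So these two subgroups share a Sylow $p$-subgroup, and hence a Borel subgroup $B$.

Let $\Pi$ be the set of nodes of the diagram, and let $J,J'\subseteq\Pi$ be the types of $T_x$ and $T_L$. As $\Gamma$ is connected, $T=\langle T_x,T_L\rangle$, and so $J\cup J'=\Pi$. By local primitivity, $T_x\cap T_L$ is maximal in $T_x$ and in $T_L$. Therefore $J=\Pi\setminus\{\beta\}$ and $J'=\Pi\setminus\{\alpha\}$ for distinct nodes $\alpha$ and $\beta$.

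Let $w_\alpha\in T_x\setminus T_L$ and $w_\beta\in T_L\setminus T_x$ represent the corresponding simple reflections, and let $\mu$ be the order of their product in the Weyl group. Consider the images of the flag $(x,L)$ under
\[1,\quad w_\alpha,\quad w_\beta w_\alpha,\quad w_\alpha w_\beta w_\alpha,\quad\dots,\quad(w_\beta w_\alpha)^\mu\in B.\]
Consecutive flags are distinct, and they share alternately their point and their line. So they form a closed walk of length $2\mu$ without backtracking, whence $\mu\geq2m\geq6$.

An irreducible Weyl group with such a bond is dihedral of order $12$ or $16$. Thus $\Pi=\{\alpha,\beta\}$, and $T$ is $G_2(q)$, ${}^3\!D_4(q)$ or ${}^2\!F_4(q)$. Since $T$ is flag-transitive, $\Gamma$ is the coset geometry of the two maximal parabolic subgroups containing $B$. Up to duality, this is the polygon in (1), (2) or (3) respectively.

\medskip

The Main Theorem is proved. \qed

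\end{document}
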